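# SHARP RATES OF AVERAGING FOR INCOMPRESSIBLE FLOWS WITH ERGODIC COMPONENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion on a closed surface, carried by an incompressible flow with speed $1/\varepsilon$, projects to a process on a graph. Dolgopyat and Koralov proved that the projection converges to a diffusion that is sticky at the vertices representing ergodic components. We obtain an explicit rate of convergence for every flow with nondegenerate zeros. On the torus we find the exact order of the error for every irrational rotation number. It is $\sqrt\varepsilon+\min(q_j^{-2},\varepsilon q_{j+1})$, where $q_j\le\varepsilon^{-1/3}<q_{j+1}$ are consecutive denominators of the continued fraction. In every genus, the exact order is $\sqrt\varepsilon$ for almost every flow with both periodic and ergodic components.

## 1. Introduction.

Let $M$ be a closed connected oriented Riemannian surface of area one, and let $X^\varepsilon_t$ be the diffusion on $M$ with generator

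$$
L^\varepsilon=\tfrac12\Delta+\tfrac1\varepsilon\, v\cdot\nabla . \tag{1}
$$

The field $v$ is smooth and divergence free. Thus $v=\nabla^\perp H$ locally, and the closed form $dH$ is defined on all of $M$. We assume that $v$ has zeros and that they are nondegenerate. The basic example is the flat torus with $H=H_0+ax_1+bx_2$, where $H_0$ is periodic and $\rho=a/b$ is irrational.

The phase portrait has the following structure (see [15], and [1] for the torus). The nonconstant closed orbits fill finitely many open annuli, the *periodic components*, whose union we call $U$. Each end of such an annulus is a center or a cycle of saddle connections. The rest of $M$ consists of the zeros, finitely many saddle connections and finitely many *ergodic components*. An ergodic component $\mathcal E$ is a closed connected invariant region, bounded by saddle connections, in which every half-orbit either tends to a saddle or is dense. In higher genus the flow on $\mathcal E$ need not be ergodic, and we never use ergodicity.

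Collapse to a point each closed orbit in $U$ and each connected component of $M\setminus U$. This gives a finite graph $\mathbb G$ and a projection $h:M\to\mathbb G$. We use the same letter $V$ for a vertex and its preimage, and write $|V|$ for the area of the preimage. Each edge is parametrized by a branch of $H$, which also defines the metric on $\mathbb G$. If $\gamma(y)$ is the closed orbit over the point $y$, put

$$
m(y)=\oint_{\gamma(y)}\frac{dl}{|\nabla H|},\qquad p(y)=\frac12\oint_{\gamma(y)}|\nabla H|\,dl,\qquad \mathcal Lf=\frac{(pf')'}{m}. \tag{2}
$$

The domain $D(\mathcal L)$ consists of those $f\in C(\mathbb G)$ which are $C^2$ inside the edges, for which $\mathcal Lf$ extends continuously to $\mathbb G$, and for which

$$
\sum_{e}p_e(V)\,\partial_ef(V)=|V|\,\mathcal Lf(V) \tag{3}
$$

at each vertex other than a center. The sum runs over the ends $e$ of edges at $V$. Here $p_e(V)$ is the limit of $p$ at that end, and $\partial_e$ is the derivative pointing into the edge. This operator generates a Feller diffusion $Y_t$ on $\mathbb G$; see [7], Chapter 8.

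In the interior of each ergodic component, fix a compact segment $\Gamma$ transversal to $v$ and parametrized by $H$. The first return map $T$ to $\Gamma$ is an interval exchange without periodic points. Let $d_n>0$ be the minimum of $|T^nx-x|$ over all $x$ and all components, and define

$$
r(\varepsilon)=\sqrt\varepsilon+\max_{n\ge1}\,\min\Big(\frac1{n^2},\frac{\varepsilon}{d_n}\Big). \tag{4}
$$

The second term is omitted if there are no ergodic components. For every flow, $r(\varepsilon)\to0$ as $\varepsilon\to0$.

For a bounded Borel function $g$ on $M$, let $\Pi g$ be the function on $\mathbb G$ given by the time averages of $g$ over the closed orbits and its area averages over the vertices. At a vertex of zero area any value of $g$ on that vertex may be used. For $f\in C(\mathbb G)$, put

$$
\operatorname{Err}_\varepsilon(f)=\sup_{t\ge0}\,\sup_{x\in M}\big|\mathbb E_xf(h(X^\varepsilon_t))-\mathbb E_{h(x)}f(Y_t)\big|.
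$$

**THEOREM 1.** *The following estimates hold for all small $\varepsilon$ and all $x\in M$, with $C$ independent of $\varepsilon$, $x$, $f$ and $g$.*

(a) *For every bounded Borel function $g$ on $M$,*
$$
\Big|\int_0^\infty e^{-t}\big(\mathbb E_xg(X^\varepsilon_t)-\mathbb E_{h(x)}\Pi g(Y_t)\big)\,dt\Big|\le Cr(\varepsilon)\|g\|_\infty .
$$

(b) *For every $f\in D(\mathcal L^2)$, we have $\operatorname{Err}_\varepsilon(f)\le Cr(\varepsilon)\|(1-\mathcal L)^2f\|_\infty$.*

(c) *The Prokhorov distance between the laws on $C([0,t_0],\mathbb G)$ of $h(X^\varepsilon)$ and $Y$, started at $x$ and $h(x)$, is at most $C(t_0)\,r(\varepsilon)^{1/10}$.*

To state the lower bounds, suppose that there are both periodic and ergodic components. Call $f\in D(\mathcal L)$ *admissible* if, for some end $(e,V)$ at which a periodic component shares a saddle connection with an ergodic one,

$$
p_e(V)|\partial_ef(V)|>\sum_{(e',V')\ne(e,V),\ |V'|>0}p_{e'}(V')|\partial_{e'}f(V')| . \tag{5}
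$$

There are admissible functions in $D(\mathcal L^2)$: take $f$ smooth inside the edges, with $\mathcal Lf$ constant near each vertex and exactly one nonzero derivative at the vertices. In the setting of Theorem 1 of [4], the graph is a segment and (5) just says that $f'(0)\ne0$.

**THEOREM 2.** *Suppose that there are both periodic and ergodic components, and let $f\in D(\mathcal L^2)$ be admissible.*

(a) *For all small $\varepsilon$, we have $\operatorname{Err}_\varepsilon(f)\ge c\sqrt\varepsilon$. If $d_n\ge cn^{-2}$, then $\operatorname{Err}_\varepsilon(f)\asymp\sqrt\varepsilon$. For each irreducible permutation, the condition $d_n\ge cn^{-2}$ holds for Lebesgue almost every choice of the lengths in the interval exchange.*

(b) *Suppose that the periods of $dH$ form the group $a\mathbb Z+b\mathbb Z$ with $\rho=a/b$ irrational, as in the basic example. Let $q_j$ be the denominators of the convergents of $\rho$. Then*

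$$
\operatorname{Err}_\varepsilon(f)\asymp r(\varepsilon)\asymp\sqrt\varepsilon+\min\big(q_j^{-2},\,\varepsilon q_{j+1}\big),\qquad\text{where } q_j\le\varepsilon^{-1/3}<q_{j+1}. \tag{6}
$$

On the torus, therefore, the error is $O(\sqrt\varepsilon)$ if and only if $q_{j+1}=O(q_j^2)$. If $\rho$ has irrationality exponent $\omega$, then

$$
\liminf_{\varepsilon\to0}\frac{\ln\operatorname{Err}_\varepsilon(f)}{\ln\varepsilon}=\min\Big(\frac12,\frac2{\omega+1}\Big).
$$

No single rate serves all irrational $\rho$.

The main ingredient is a bound on the oscillation, over an ergodic component, of any function $u$ with $|L^\varepsilon u|\le1$. We first show that $u$ changes by $O(\sqrt\varepsilon)$ along stream lines of bounded length (Section 4). If its total oscillation is much larger, then two of its level curves bound an annulus, and a flux balance produces an almost periodic orbit in that annulus (Section 5). The lower bounds are proved in Section 6.

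Averaging on graphs goes back to Freidlin and Wentzell [7]. For the torus with an ergodic component, Dolgopyat and Koralov [4] proved weak convergence under a Diophantine condition that implies $q_{j+1}=O(q_j\ln^2q_j)$. Sowers [13] treated very well approximable $\rho$, along a subsequence of values of $\varepsilon$. Dolgopyat and Koralov [5] later removed the arithmetic condition and allowed general surfaces. An approach through Dirichlet forms is given in [2]. These results are qualitative, and we know of no earlier rate in the presence of an ergodic component. Our proof does not use them.

The scale $\sqrt\varepsilon$ is familiar from boundary layers in cellular flows [6, 10, 12], and oscillation along stream lines was estimated in that setting in [8, 12]. Our lower bounds are in the spirit of the variational principles of [6]. We also use Stampacchia's truncation method [14], whose insensitivity to incompressible drifts is well known (compare [3]), the Friedrichs commutator estimate, and the length–area argument.

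Two questions remain open. We do not claim that the exponent in Theorem 1(c) is optimal. Also, when $dH$ has three or more rationally independent periods and the condition in Theorem 2(a) fails, we only place the error between $c\sqrt\varepsilon$ and $Cr(\varepsilon)$.

## 2. Proof of the main theorem.

Throughout, $\varepsilon$ is small, and the constants $c,C>0$ do not depend on it. We write $L=L^\varepsilon$, $r=r(\varepsilon)$ and $\iota f=f\circ h$. The resolvents and semigroups of the two processes are $R^\varepsilon_\lambda,P^\varepsilon_t$ and $R_\lambda,P_t$. A function on $M$ is called *balanced* if it vanishes outside $U$ and has zero time average over every closed orbit.

We state three lemmas. The first two are proved in Section 3, and the third in Sections 4 and 5.

**LEMMA 2.1.** *Let $f\in C(\mathbb G)$. Suppose that inside the edges $pf'$ is locally absolutely continuous and $|f|+|\mathcal Lf|\le1$. Then $|f'|\le C$, and*

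$$
\tfrac12\Delta(\iota f)=\mathbf 1_U\,\iota\mathcal Lf+\mu+\sum_{(e,V)}\partial_ef(V)\,\omega_{e,V} \tag{7}
$$

*in the sense of distributions. Here $\mu$ is balanced and $|\mu|\le C\,\iota m$. The sum runs over the ends that are not centers, and $\omega_{e,V}$ is the measure $\frac12|\nabla H|\,dl$, of mass $p_e(V)$, on the corresponding cycle of saddle connections.*

**LEMMA 2.2.** *If $\mu$ is balanced and $|\mu|\le\iota m$, then $\|R^\varepsilon_1\mu\|_\infty\le C\sqrt\varepsilon$. The same is true for the adjoint of $R_1^\varepsilon$.*

**LEMMA 2.3.** *If $u\in C^\infty(M)$ and $|Lu|\le1$, then $\operatorname{osc}_Vu\le Cr$ for every vertex $V$.*

**PROOF OF THEOREM 1(a).** The claim bounds the total variation of a signed measure on $M$, so we may assume that $g$ is smooth and $|g|\le1$. Let $u=R_1^\varepsilon g$ and $f=R_1\Pi g$. Then $|Lu|\le2$. The function $f$ satisfies $f-\mathcal Lf=\Pi g$ on the edges, and it satisfies (3) with $\mathcal Lf(V)$ read as $f(V)-\Pi g(V)$. Since $v\cdot\nabla\iota f=0$, Lemma 2.1 gives

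$$
(1-L)(u-\iota f)=\mu_0+\sum_V\mu_V. \tag{8}
$$

Here $\mu_0$ is balanced, $|\mu_0|\le C\,\iota m$, and each $\mu_V$ is a signed measure on $V$ with total mass zero. There is no such term at a center.

Fix a vertex $V$ that is not a center. Let $\phi$ be the Green function of $1-\mathcal L$ with pole at $V$. It is the multiple of $y\mapsto\mathbb E_ye^{-\tau_V}$, where $\tau_V$ is the hitting time of $V$, for which $|V|\phi(V)-\sum_ep_e(V)\partial_e\phi(V)=1$. By Lemma 2.1,

$$
\nu:=(1-\tfrac12\Delta)\iota\phi=\nu_0+\sum_{V'}\nu_{V'},
$$

where $\nu_0$ is balanced and $|\nu_0|\le C\,\iota m$. Each $\nu_{V'}$ is a signed measure on $V'$, with total mass one if $V'=V$ and zero otherwise. None of these objects depends on $\varepsilon$ or $g$.

Test (8) with $\iota\phi$. The right-hand side gives zero, and so does the drift term. Hence

$$
\int u\,d\nu=\int\iota f\,d\nu=f(V).
$$

By Lemma 2.2,
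$$
\int u\,\nu_0=\int g\,(R^\varepsilon_1)^*\nu_0=O(\sqrt\varepsilon).
$$
Lemma 2.3 then shows that $\int u\,d\nu=u(x)+O(r)$ for every $x\in V$. Thus $|u-\iota f|\le Cr$ on all vertices other than the centers.

Outside these vertices, $u-\iota f-R_1^\varepsilon\mu_0$ is annihilated by $1-L$. The maximum principle and Lemma 2.2 give $\|u-\iota f\|_\infty\le Cr$. $\square$

**PROOF OF THEOREM 1(b).** By part (a), the operator $D=R_1^\varepsilon\iota-\iota R_1$ has norm at most $Cr$ on bounded functions. It annihilates constants. Put

$$
u_t=R^\varepsilon_1\iota(1-\mathcal L)P_tf=\iota P_tf+D(1-\mathcal L)P_tf .
$$

Then $(\partial_t-L)u_t=-DP_t(1-\mathcal L)^2f$. Duhamel's formula yields

$$
\|P_t^\varepsilon\iota f-\iota P_tf\|_\infty\le Cr\Big(\|(1-\mathcal L)^2f\|_\infty+\int_0^t\operatorname{osc}P_s(1-\mathcal L)^2f\,ds\Big). \tag{9}
$$

Since $D(\mathcal L^2)$ is dense, it follows that $P^\varepsilon_t\iota g\to\iota P_tg$ for every $g\in C(\mathbb G)$.

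The drift does not enter the $L^2$ energy identity. The Nash and Poincaré inequalities therefore give $\operatorname{osc}P^\varepsilon_sg\le Ce^{-cs}\|g\|_\infty$ uniformly in $\varepsilon$. The same bound holds for $P_s$ by passing to the limit, and so (9) is uniform in $t$. $\square$

Part (c) is deduced from part (a) in Section A.1.

**REMARK.** In the setting of Theorem 1 of [4], let $\bar\tau$ be the time at which $h(X^\varepsilon_t)$ first reaches $\sqrt\varepsilon$. Choose $f\in D(\mathcal L)$ with $\mathcal Lf=1$ near $0$, and let $u=R_1^\varepsilon\iota(1-\mathcal L)f$. On $\{h\le\sqrt\varepsilon\}$ we have $Lu\ge1/2$ and $\operatorname{osc}u\le Cr$. Hence $\mathbb E_x\bar\tau\le Cr$ for all $x\in\mathcal E$. This improves the bound $\varepsilon^{1/2-\varkappa}$ in Lemma 2.2 of [4] to $C\sqrt\varepsilon$, under the weaker assumption $q_{j+1}=O(q_j^2)$.

## 3. The periodic components.

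We use the following standard consequences of nondegeneracy. Near an end at a center, $m\asymp1$, while $p$ and $|\nabla H|^2$ are comparable to the distance to the vertex. Near any other end, $p\asymp1$ and $m$ grows logarithmically. In particular, $m\ge c$, $|\nabla H|^2\le C\,\iota p$, and $\iota m\in L^q(U)$ for all $q<\infty$. The divergence theorem gives
$$
p'=\frac12\oint\frac{\Delta H}{|\nabla H|}\,dl,
$$
so $|p'|\le Cm$.

**PROOF OF LEMMA 2.1.** Since $|(pf')'|\le m$ and $|f|\le1$, the function $pf'$ is bounded by a constant and has limits at the ends. At a center the limit is zero, because $f$ is bounded and $1/p$ is not integrable there. Thus $|f'|\le C$ everywhere.

It follows that $|pf''|\le Cm$. So on $U$ the function
$$
\tfrac12\Delta\iota f=\tfrac12\big(f''|\nabla H|^2+f'\Delta H\big)
$$
is bounded by $Cm$. Its time average over $\gamma(y)$ is $(pf''+p'f')/m=\mathcal Lf$. Green's formula on each periodic component now gives (7). $\square$

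**PROOF OF LEMMA 2.2.** Integrate $\mu$ along the closed orbits, starting from a section of each annulus, and extend the result by zero. We obtain a function $\psi$ with $v\cdot\nabla\psi=\mu$ in the sense of distributions on $M$, and $|\psi|\le(\iota m)^2$. Both $\mu$ and $\psi$ are bounded in $L^4$.

Take a finite partition of unity $\eta_i$ subordinate to charts in which the area is Lebesgue measure. Put $\psi_i=\eta_i\psi$ and $\mu_i=\operatorname{div}(v\psi_i)\in L^4$, so that $\sum\mu_i=\mu$. Let $\varrho$ be a mollifier at scale $\sqrt\varepsilon$. Then

$$
\mu_i-v\cdot\nabla(\psi_i*\varrho)=(\mu_i-\mu_i*\varrho)+\operatorname{div}\big((v\psi_i)*\varrho-v\,(\psi_i*\varrho)\big).
$$

Each term on the right is the divergence of a field with $L^4$ norm $O(\sqrt\varepsilon)$. For the first, write $\delta_0-\varrho$ as the divergence of a compactly supported kernel with $L^1$ norm $O(\sqrt\varepsilon)$. For the second, use that $v$ is Lipschitz. Summing over $i$, we get

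$$
\mu=v\cdot\nabla\tilde\psi+\operatorname{div}B,\qquad\|B\|_4\le C\sqrt\varepsilon,\qquad\|\tilde\psi\|_{W^{1,4}}\le C/\sqrt\varepsilon .
$$

The function $z=R_1^\varepsilon\mu+\varepsilon\tilde\psi$ satisfies

$$
(1-L)z=\varepsilon\tilde\psi+\operatorname{div}\big(B-\tfrac\varepsilon2\nabla\tilde\psi\big).
$$

Test this equation with $(z-k)_+$, where $k\ge0$. The drift term vanishes. If $A(k)$ is the area of $\{z>k\}$, we obtain $\|(z-k)_+\|_{H^1}\le C\sqrt\varepsilon\,A(k)^{1/4}$. The embedding $H^1\subset L^8$ gives

$$
A(k')\le\Big(\frac{C\sqrt\varepsilon}{k'-k}\Big)^8A(k)^2,\qquad k'>k.
$$

Stampacchia's iteration yields $z\le C\sqrt\varepsilon$, and the same argument applies to $-z$. Finally, $\varepsilon\|\tilde\psi\|_\infty\le C\sqrt\varepsilon$ by the Sobolev embedding. For the adjoint, replace $v$ by $-v$. $\square$

## 4. Oscillation along the stream lines.

In this section and the next, $u$ is smooth and $|Lu|\le1$. Multiplying $Lu$ by $\int_{-\infty}^u\beta$ and integrating, we see that

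$$
\int_M\beta(u)|\nabla u|^2\le2\int_{\mathbb R}\beta \tag{10}
$$

for every bounded integrable $\beta\ge0$. Integrating $Lu$ over $\{u>t\}$ gives, for every regular value $t$,

$$
\int_{\{u=t\}}|\nabla u|\,dl\le2. \tag{11}
$$

**LEMMA 4.1.** *Let $\gamma$ be a piecewise smooth curve contained in a vertex other than a center. Then*

$$
\operatorname{osc}_\gamma u\le C\Big((1+\operatorname{length}\gamma)\sqrt\varepsilon+\int_\gamma|dH|\Big).
$$

**PROOF.** Put $\ell=\sqrt\varepsilon$. By compactness and subdivision of $\gamma$, it suffices to prove a local statement. Every point that is not a center has a fixed neighborhood in which $\operatorname{osc}_Su\le C\ell$ for every connected set $S$ with $\operatorname{osc}_SH\le\ell$.

*Step 1: Local geometry.* Normalize $H$ to vanish at the given point. Near a regular point, use coordinates $(H,\theta)$ with $v=\partial_\theta$, and put $\vartheta=|\theta|/a_0$. Near a saddle, use Morse coordinates in which $H=\xi\eta$ and $v$ is a positive multiple of $\xi\partial_\xi-\eta\partial_\eta$. There we put $\vartheta=\max(|\xi|,|\eta|)/a_0$. Here $a_0>0$ is small and fixed.

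Let $O=\{\vartheta<3,\ |H|<a_0^2/2\}$. The required neighborhood is $\{\vartheta<1,\ |H|<a_0^2/4\}$.

The components of $O\cap\{1<\vartheta<2\}$ and $O\cap\{2<\vartheta<3\}$ will be called *inner* and *outer gates*. On each gate, $(H,\vartheta)$ are nondegenerate coordinates. A *ribbon* is a component of $O\cap\{H\in J\}$, where $J$ is an interval of length $\ell$; in the saddle case we require $0\notin\overline J$. Each ribbon enters $O$ through two gates and leaves through two others.

There is a function $b$ on $O$ with $Lb\ge2$ and $|b|\le C\ell$. At a regular point, take $b=C\varepsilon\theta$. At a saddle, take $b=C\ell\sqrt{\varepsilon+\xi^2}$, which works because

$$
L\sqrt{\varepsilon+\xi^2}\ \ge\ \frac{c\,\xi^2}{\varepsilon(\varepsilon+\xi^2)^{1/2}}+\frac{c\,\varepsilon}{(\varepsilon+\xi^2)^{3/2}}-C\ \ge\ \frac{c'}{\ell}.
$$

*Step 2: Two paths.* Suppose that $x_\pm\in S$ and $u(x_+)-u(x_-)=5\delta$. We may assume that $\delta/\ell$ exceeds a large constant. Let $y=H(x_+)$, and let $\hat S$ be the component of $O\cap\{|H-y|<4\ell\}$ that contains $S$.

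Apply the maximum principle to $\pm u+b$ in $\hat S\cap\{\vartheta<2\}$. It gives paths $\gamma_\pm$ from $x_\pm$ to the boundary of this domain, with $u\ge u(x_+)-\delta$ on $\gamma_+$ and $u\le u(x_-)+\delta$ on $\gamma_-$. Each path does at least one of the following:

(i) it crosses an inner gate from $\vartheta=1$ to $\vartheta=2$;

(ii) it crosses a ribbon contained in $\hat S$ from one side to the other, between the two outer gates.

Let $z=\Phi(u)$, where $\Phi$ rises smoothly from $0$ to $\delta$ on $[u(x_-)+2\delta,\,u(x_-)+3\delta]$, is constant on either side of this interval, and satisfies $|\Phi'|\le C$ and $|\Phi''|\le C/\delta$. Then $z=0$ near $\gamma_-$ and $z=\delta$ near $\gamma_+$. By (10),

$$
\|\nabla z\|_2^2\le C\delta,\qquad\|Lz\|_1\le C. \tag{12}
$$

*Step 3: Averages over gates.* On a gate, let $Z(s)$ be the integral of $z$ with respect to $\vartheta$ along the line $H=s$. By (12),

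$$
|Z(s)-Z(s')|\le C\sqrt{\delta|s-s'|}. \tag{13}
$$

Consider a ribbon over $J$, one of its entrance gates and one of its exit gates. Let $\psi$ be the tent function on $J$ with integral one. Let $\zeta$ be the function on the ribbon that rises linearly in $\vartheta$ from $0$ to $1$ across the entrance gate, falls back to $0$ across the exit gate, and is locally constant elsewhere.

The function $\chi=\psi(H)\zeta$ satisfies $\|\chi\|_\infty\le C/\ell$ and $\|\nabla\chi\|_2^2\le C/\ell^3$. The second bound is uniform near a saddle, because the integrals of $|\nabla H|\,dl$ along the orbits in $O$ are bounded. On the two gates, $v\cdot\nabla\chi\,dx=\pm\psi(H)\,dH\,d\vartheta$ with opposite signs, and elsewhere $v\cdot\nabla\chi=0$. Integrating $\chi Lz$ by parts, we get

$$
\Big|\int\psi\,(Z_{\rm in}-Z_{\rm out})\,ds\Big|\le\varepsilon\big(\|\nabla\chi\|_2\|\nabla z\|_2+\|\chi\|_\infty\|Lz\|_1\big)\le C\kappa, \tag{14}
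$$

where $\kappa=\sqrt{\ell\delta}+\ell$.

If $\hat S$ contains no saddle, then one ribbon links all the gates that $\hat S$ meets. Otherwise $|y|<4\ell$, and the four ribbons with $\ell<|H|<2\ell$ link them. By (13) and (14), there is a number $z_0$ such that $|Z(s)-z_0|\le C\kappa$ on all these gates whenever $|s-y|\le4\ell$.

*Step 4: Conclusion.* Suppose that $\gamma_-$ satisfies (i). Then in that gate, $z$ vanishes somewhere on each segment $\{\vartheta=\text{const},\ |H-y|\le4\ell\}$. The Cauchy–Schwarz inequality gives $Z(y)\le C\sqrt{\ell\delta}$.

Suppose instead that $\gamma_-$ satisfies (ii). Then it separates the two outer gates of the ribbon. Keep $z$ on the component of the ribbon minus $\gamma_-$ that contains the outer exit gate, and replace it by zero on the rest of the ribbon. The new function is smooth and still satisfies (12) there. Applying (14) to it gives $\int\psi Z_{\rm out}\le C\kappa$.

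In both cases, $z_0\le C\kappa$. The same argument for $\gamma_+$ and $\delta-z$ gives $\delta-z_0\le C\kappa$. Hence $\delta\le C(\sqrt{\ell\delta}+\ell)$, that is, $\delta\le C\ell$. $\square$

## 5. Oscillation on an ergodic component.

We now prove Lemma 2.3. A vertex other than a center is a connected finite union of saddles, saddle connections and ergodic components. Lemma 4.1 takes care of the saddle connections, so it remains to bound $\delta=\operatorname{osc}_{\mathcal E}u$ for an ergodic component $\mathcal E$.

We may assume that $\delta\ge K\sqrt\varepsilon$, where $K$ is a large constant. The constants $c,C$ below do not depend on $K$. We shall find $n\ge1$ such that

$$
\delta\le Cn^{-2}\qquad\text{and}\qquad d_n\le C\varepsilon/\delta. \tag{15}
$$

By (4), this proves the lemma.

*Step 1: The transversal.* By (10), $\int_{\mathcal E}|\nabla u|^2\le2\delta$. After moving $\Gamma$ by the flow for a suitable short time, we may therefore assume that

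$$
\int_\Gamma|\nabla u|\,dl\le C\sqrt\delta. \tag{16}
$$

This does not change the return map, and all geometric constants stay uniform.

Take the saddles in $\mathcal E$ and the endpoints of $\Gamma$. From each of them, follow all orbits or separatrices in $\mathcal E$, in both time directions, until they first meet $\Gamma$ or a saddle. Let $\mathcal K$ be the union of these finitely many closed arcs. It contains $\partial\mathcal E$.

The set $\Sigma=\mathcal E\setminus\mathcal K$ is an open surface of finite topological type, and $\Sigma\setminus\Gamma$ is a finite union of open *rectangles*. Each rectangle is a family of orbit arcs of bounded length running from $\Gamma$ to $\Gamma$, and a branch of $H$ labels these arcs.

Lemma 4.1 gives three facts. First,

$$
|u(s)-u(s')|\le C(\sqrt\varepsilon+|s-s'|),\qquad s,s'\in\Gamma. \tag{17}
$$

Second, every value of $u$ on $\mathcal E$ is within $C\sqrt\varepsilon$ of $u(\Gamma)$. In particular, $\delta\le C$. Third, $u(\mathcal K)$ is covered by a bounded number of intervals of length $C\sqrt\varepsilon$. For large $K$, there is consequently an interval $J\subset u(\Gamma)$ of length $c\delta$ that is disjoint from $u(\mathcal K)$.

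Call $t\in J$ *good* if it is a regular value of both $u$ and $u|_\Gamma$. Almost every $t\in J$ is good. For such $t$, the set $\{u=t\}\cap\mathcal E$ is a finite union of circles in $\Sigma$, transversal to $\Gamma$.

*Step 2: Flux balance.* Let $\Omega$ be a domain bounded by arcs of $\Gamma$ and by arcs of at most two good level sets. An arc of $\Gamma$ is allowed to occur on the boundary from both sides. We claim that

$$
\Big|\oint_{\partial\Omega}(u-t)_+\,dH\Big|\le C\varepsilon,\qquad t\in J. \tag{18}
$$

For good $t$, apply the divergence theorem on $\Omega\cap\{u>t\}$ to the field $\frac12\nabla u+\varepsilon^{-1}(u-t)v$, whose divergence is $Lu$. The flux of $\nabla u$ is bounded by (11) and (16), and the flux form of $v$ is $\pm dH$. This proves (18) for good $t$, and the general case follows by continuity.

*Step 3: An annulus.* Let $t$ be a good value in the middle half of $J$. We show that some circle in $\{u=t\}\cap\Sigma$ does not bound a disc in $\Sigma$.

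Suppose that all of them do. The maximal discs are disjoint, and their complement in $\mathcal E$ is connected. So $u-t$ has a constant sign on this complement. Replacing $u$ by $-u$ if necessary, we may assume that the sign is negative.

There is a point of $\Gamma$ at which $u=t+|J|/4$, and it must lie in one of the discs. The component $I$ of the intersection of $\Gamma$ with that disc which passes through this point cuts the disc in two. Applying (18) to one half gives $\int_I(u-t)_+|dH|\le C\varepsilon$. By (17), the same integral is at least $c\delta^2$. This is impossible for large $K$.

There is a number $N_0$, depending only on the topology of $\Sigma$, such that among any $N_0$ disjoint noncontractible circles in $\Sigma$ some two bound an annulus. Choose $N_0$ good levels in the middle half of $J$, at mutual distances at least $c\delta$. We obtain a closed annulus $N\subset\Sigma$ with boundary circles $\gamma_1,\gamma_2$ such that

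$$
u=t_i\ \text{ on }\gamma_i,\qquad t_2-t_1\ge c\delta .
$$

The set $\Gamma\cap N$ is a finite union of disjoint arcs with endpoints on $\partial N$. Let $I_0,\dots,I_{n-1}$ be those that join $\gamma_1$ to $\gamma_2$, listed in cyclic order. We have $n\ge1$, since otherwise a core curve of $N$ would avoid $\Gamma$ and so lie in a rectangle. By (16),
$$
n(t_2-t_1)\le C\sqrt\delta,
$$
which is the first inequality in (15).

*Step 4: An almost periodic orbit.* Cut $N$ along $I_0$, and denote the second copy of $I_0$ by $I_n$. Choose a branch of $H$ on the resulting simply connected region. Its values on $I_n$ and $I_0$ differ by a constant $\varphi$.

Orient each $I_j$ from $\gamma_1$ to $\gamma_2$, and let $y_j$ be its endpoint on $\gamma_2$. For $t_1\le t\le t_2$, define

$$
b_j(t)=\int_{I_j}(u-t)_+\,dH-(t_2-t)H(y_j).
$$

Applying (18) to the region between $I_0$ and $I_j$ gives

$$
|b_j(t)-b_0(t)|\le C\varepsilon,\qquad 0\le j\le n. \tag{19}
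$$

Since $b_n(t)-b_0(t)=-(t_2-t)\varphi$, it follows that $|\varphi|\le C\varepsilon/\delta$.

For almost every $t$,

$$
b_j'(t)=H(y_j)-\int_{I_j}\mathbf 1_{\{u>t\}}\,dH .
$$

As $H$ is monotone along $I_j$, this is a monotone function of $t$ with values in the interval $H(I_j)$. Put $\tau=(t_2-t_1)/3$. Since $u$ takes every value in $[t_1,t_2]$ on $I_j$, (17) shows that $|b_j'(t+\tau)-b_j'(t)|\ge c\delta$ for almost every $t\in[t_1,t_2-\tau]$.

Let $s_j^1,s_j^2,s_j^3$ be the averages of $b_j'$ over the three consecutive thirds of $[t_1,t_2]$. They belong to $H(I_j)$ and form a monotone sequence with gaps at least $c\delta$. By (19), $|s_j^2-s_0^2|\le C\varepsilon/\delta$, which is less than $c\delta$ for large $K$. Thus the single number $s_0^2$ lies strictly between $s_j^1$ and $s_j^3$ for every $j$. Each $I_j$, $0\le j\le n$, therefore has an interior point $x_j$ with $H(x_j)=s_0^2$.

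Take the part of $N$ between $I_j$ and $I_{j+1}$, and remove from it the discs cut off by the other arcs of $\Gamma\cap N$. The interior of what remains is connected and avoids $\Gamma$, so it lies in one rectangle. In that rectangle $H$ labels the orbit arcs. Hence $x_j$ and $x_{j+1}$ are the two ends of one orbit arc, that is, $x_{j+1}=T^{\pm1}x_j$.

Consecutive parts of $N$ lie on opposite sides of their common arc of $\Gamma$, so the sign is the same for all $j$. It follows that $x_n=T^{\pm n}x_0$. Both points lie on the arc $I_0$ of $\Gamma$, at distance $|\varphi|$ from each other. Therefore $d_n\le|\varphi|\le C\varepsilon/\delta$. This proves (15) and Lemma 2.3. $\square$

## 6. Lower bounds.

Let $f$ be admissible. As $\lambda\to\infty$, we have $\lambda R_\lambda f\to f$ in the graph norm of $\mathcal L$. By Lemma 2.1, the derivatives at the vertices converge as well. Fix $\lambda$ so large that $f_\lambda=R_\lambda f$ is admissible, and put

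$$
w=R^\varepsilon_\lambda\iota f-\iota f_\lambda .
$$

Then $\|w\|_\infty\le\operatorname{Err}_\varepsilon(f)/\lambda$, and

$$
(\lambda-L)w=\mu:=\tfrac12\Delta\iota f_\lambda-\iota\mathcal Lf_\lambda .
$$

The finite signed measure $\mu$ does not depend on $\varepsilon$. Its singular part is the sum in (7), with $f_\lambda$ in place of $f$.

Testing the equation with $w$ gives $\|\nabla w\|_2^2\le C\|w\|_\infty$. Now test it with a smooth function $\chi$ such that $|\chi|\le1$. We get

$$
\Big|\int\chi\,d\mu\Big|\le C\|w\|_\infty^{1/2}\|\nabla\chi\|_2+\|w\|_\infty\big(\lambda+\varepsilon^{-1}\|v\cdot\nabla\chi\|_1\big).
$$

Consequently,

$$
\Big|\int\chi\,d\mu\Big|\ge c\quad\Longrightarrow\quad\operatorname{Err}_\varepsilon(f)\ge\frac{c'}{1+\|\nabla\chi\|_2^2+\varepsilon^{-1}\|v\cdot\nabla\chi\|_1}. \tag{20}
$$

**PROOF OF THEOREM 2(a).** Take a small flow box with coordinates $(H,\theta)$ on the saddle connection named in the definition of admissibility, with $H=0$ on the connection. Let $\chi=\psi(H/\sqrt\varepsilon)\,\zeta(\theta)$, where $\psi$ and $\zeta$ are fixed bump functions with values in $[0,1]$ and $\psi(0)=1$.

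The singular part of $\mu$ contributes a fixed nonzero amount to $\int\chi\,d\mu$, and the absolutely continuous part contributes $o(1)$. The denominator in (20) is $O(\varepsilon^{-1/2})$. Thus $\operatorname{Err}_\varepsilon(f)\ge c\sqrt\varepsilon$.

If $d_n\ge cn^{-2}$, then $\min(n^{-2},\varepsilon/d_n)\le C\sqrt\varepsilon$ for all $n$, and Theorem 1(b) gives the matching upper bound. The statement about almost every interval exchange is verified in Section A.2. $\square$

**PROOF OF THEOREM 2(b).** Write $dH=a\alpha_1+b\alpha_2+dH_0$, where $\alpha_1,\alpha_2$ are smooth closed forms with integer periods and $H_0$ is a function on $M$. Put

$$
r_\rho(\varepsilon)=\sqrt\varepsilon+\max_{k\in\mathbb Z^2\setminus\{0\}}\min\Big(\frac1{|k|^2},\frac{\varepsilon}{|ak_1+bk_2|}\Big). \tag{21}
$$

Close up an orbit with $n$ returns to $\Gamma$ by an arc of $\Gamma$. The resulting loop has length at most $Cn$. Hence $d_n=|ak_1+bk_2|$ for some $k\ne0$ with $|k|\le Cn$, and so $r\le Cr_\rho$.

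We next show that $\operatorname{Err}_\varepsilon(f)\ge cr_\rho$. By part (a), it suffices to consider those $\varepsilon$ for which the maximum in (21) exceeds $\sqrt\varepsilon$. Let $k$ attain it, and write

$$
(k_2,-k_1)=A(a,b)+B(-b,a).
$$

Then $|A|\le C|k|$ and $|B|\asymp|ak_1+bk_2|\le\sqrt\varepsilon$. Since $\rho$ is irrational, $|k|$ and $|A|$ tend to infinity as $\varepsilon\to0$ through such values.

The form $A\,dH+B(a\alpha_2-b\alpha_1)$ has the same periods as $k_2\alpha_1-k_1\alpha_2$. It is therefore the differential of a smooth map $\Theta:M\to\mathbb R/\mathbb Z$. For $\chi=e^{2\pi i\Theta}$, we have

$$
|\nabla\chi|\le C|k|,\qquad|v\cdot\nabla\chi|\le C|ak_1+bk_2|. \tag{22}
$$

Locally, $\chi$ is a constant multiple of $e^{2\pi iAH}$, up to an error $O(|B|)$. Since $\nabla H\ne0$ almost everywhere, the Riemann–Lebesgue lemma shows that the absolutely continuous part of $\mu$ contributes $o(1)$ to $\int\chi\,d\mu$.

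On any connected union of saddle connections, $\chi$ is within $C|B|$ of a constant of modulus one. By (3), the vertices of zero area thus contribute $o(1)$. By (5), the contribution of the remaining vertices is bounded away from zero in modulus. Now (20) and (22) give $\operatorname{Err}_\varepsilon(f)\ge cr_\rho$.

Together with Theorem 1(b), we have shown that
$$
cr_\rho\le\operatorname{Err}_\varepsilon(f)\le Cr\le C'r_\rho .
$$
In Section A.2 we check that $r_\rho$ is comparable to the last expression in (6). $\square$

## APPENDIX

### A.1. Convergence in the path space.

Here we prove Theorem 1(c). Let $D$ be the operator from Section 2. For $\lambda\ge1$, the resolvent identity gives

$$
R_\lambda^\varepsilon\iota-\iota R_\lambda=\big(1+(1-\lambda)R^\varepsilon_\lambda\big)\,D\,\big(1+(1-\lambda)R_\lambda\big).
$$

Each outer factor has norm at most $2$, so the left-hand side has norm at most $Cr$.

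Observe $X^\varepsilon$ and $Y$ at the jump times $\tau_i$ and $\tau_i'$ of Poisson clocks of rate $\lambda$, each independent of its process. The transition kernels are $\lambda R^\varepsilon_\lambda$ and $\lambda R_\lambda$. After projection by $h$, they differ by at most $C\lambda r$ in total variation. Coupling step by step, we can arrange that

$$
h(X^\varepsilon_{\tau_i})=Y_{\tau_i'}\qquad\text{for all } i\le\lambda t_0,
$$

except on an event of probability at most $C\lambda^2r$. Put $\theta=\lambda^{-1/2}\ln\lambda$. Outside a further event of probability $O(1/\lambda)$, all these $\tau_i$ and $\tau_i'$ are within $\theta$ of $i/\lambda$.

Let $Z$ be either $h(X^\varepsilon)$ or $Y$. Inside an edge, $Z$ is an Itô process whose coefficients are bounded uniformly in $\varepsilon$. Indeed, $v\cdot\nabla H=0$, and $p/m$ and $p'/m$ are bounded.

To move a small distance $\eta$, the process must first be at distance at least $\eta/4$ from all vertices and then move by $\eta/4$ along that edge. The strong Markov property (of $X^\varepsilon$ or $Y$) and the exponential martingale inequality give

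$$
\mathbb P\Big(\sup_{t\le\theta}\operatorname{dist}(Z_t,Z_0)>\eta\Big)\le2e^{-c\eta^2/\theta},\qquad\theta\le c\eta,
$$

for every starting point. Take $\eta=\sqrt\theta\ln\lambda$, and apply this estimate on consecutive intervals of length $\theta$. The two coupled paths are then within $C\eta$ of each other on $[0,t_0]$, except on an event of probability at most $C(\lambda^2r+1/\lambda)$.

With $\lambda=r^{-4/9}$, the Prokhorov distance is at most $Cr^{1/9}|\ln r|^{3/2}\le Cr^{1/10}$. $\square$

### A.2. Diophantine estimates.

*Rotations.* The terms of (21) with $|k_1\rho+k_2|\ge1/2$ are $O(\varepsilon)$. For the others, $|k|\asymp|k_1|$. Let $\|\cdot\|$ denote the distance to the nearest integer. If $q_i\le|k_1|<q_{i+1}$, then $\|k_1\rho\|\ge\|q_i\rho\|$, and $\|q_i\rho\|\asymp1/q_{i+1}$. Therefore

$$
r_\rho(\varepsilon)\asymp\sqrt\varepsilon+\max_i\,\min(q_i^{-2},\varepsilon q_{i+1}).
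$$

If $q_j\le\varepsilon^{-1/3}<q_{j+1}$, then every term with $i\ne j$ is at most $\varepsilon^{2/3}$. This gives (6).

The $j$th term never exceeds $\sqrt{\varepsilon q_{j+1}}/q_j$, and it attains this value at $\varepsilon=q_j^{-2}q_{j+1}^{-1}$. Hence $r_\rho=O(\sqrt\varepsilon)$ if and only if $q_{j+1}=O(q_j^2)$.

The same values of $\varepsilon$ give the formula for the lower limit in Section 1, since $\limsup\ln q_{j+1}/\ln q_j=\omega-1$. At these values the error is at least $cq_j^{-2}$, while $q_{j+1}$ can be chosen as large as we please. So the convergence can be arbitrarily slow along a sequence.

*Interval exchanges.* Cut $\Gamma$ at the discontinuities of $T$ and at their preimages of order less than $n$. Let $e_n$ be the length of the shortest resulting interval. We use the following known fact. For every irreducible permutation, almost every length vector and every $\varkappa>0$, there is $c>0$ such that

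$$
e_n\ge cn^{-1-\varkappa}\qquad\text{for all } n.
$$

This is Boshernitzan's condition. See Section 1.3.1 of [11], and see [9] for its equivalence with the Roth-type growth condition of [11], which has full measure.

Suppose that $T^n$ translates one of these intervals, $I$, by $d\ne0$. If $|d|\ge|I|$, then $|d|\ge e_n$. Otherwise, one endpoint of $I$ is the image under $T^n$ of a point of $I$ at distance $|d|$ from it. Both points are cut points for $T^{2n}$, so $|d|\ge e_{2n}$. In either case $|d|\ge e_{2n}$. Hence $d_n\ge e_{2n}\ge cn^{-2}$ for almost every interval exchange, which completes the proof of Theorem 2.
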